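\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algorithm}[theorem]{Algorithm}

\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\inn}{in}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\numberwithin{equation}{section}

\begin{document}

\title[Unimodular triangulations of lattice polyhedra]{Unimodular
triangulations of lattice polyhedra and crepant log resolutions}
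\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study when an unbounded lattice polyhedron has a unimodular
triangulation without being dilated. There are two main results. First,
a lattice polyhedron of any dimension whose bounded faces are vertices
and edges has a regular unimodular triangulation, whatever its recession
cone. A single bounded triangle can make this fail. Second, we determine
the finite diagonal groups $H\subset\SL(n,\C)$ for which every abelian
quotient of $\C^n\times\C^m$ acting through $H$ on $\C^n$ has a toric
crepant log resolution: they are the subgroups of $\SL(2,\C)$ and the
Klein four-group in $\SL(3,\C)$. The proofs are algorithmic. As an
application, a toric degeneration with reduced special fiber and no
triple points has a semistable model without base change.
\end{abstract}

\maketitle

\section{Introduction}

Knudsen, Mumford and Waterman~\cite{KKMS} proved that some dilation of
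any lattice polytope has a regular unimodular triangulation. This is the
combinatorial core of the semistable reduction theorem, in which dilation
corresponds to base change. An effective version was given by
Haase--Paffenholz--Piechnik--Santos~\cite{HPPS}, who also survey the
classes of polytopes for which no dilation is needed. These include all
polygons. From dimension three onwards a lattice polytope need not even be
normal, and the known constructions assume special structure, such as
totally unimodular facet normals. For example, Hibi--Olsen--Tsuchiya~\cite{HOT}
conjectured that the lecture hall simplex
\begin{equation}\label{eqn:LH}
P_s=\{x\in\R^n : 0\le x_1/s_1\le\dots\le x_n/s_n\le 1\}
\end{equation}
has a unimodular triangulation for all positive integers $s_1,\dots,s_n$.
The cases proved in \cite{HOT}, by Br\"and\'en--Solus~\cite{BS} and by
Caicedo--Juhnke--Poullot~\cite{CJP} impose arithmetic conditions on $s$.

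For unbounded polyhedra there is a normality theorem that involves no such
conditions. Singla~\cite{Singla} showed that an integrally closed monomial
ideal of analytic spread at most two is normal. By
Bivi\`a-Ausina~\cite{BA}, the hypothesis says that the bounded faces of the
Newton polyhedron have dimension at most one. Normality alone does not
give a unimodular triangulation (see \cite{FZ,HPPS}). This paper shows
that the hypothesis on bounded faces does give one, for arbitrary lattice
polyhedra.

To state the results, let $Q\subset\R^d$ be a \emph{lattice polyhedron},
that is, a rational polyhedron that contains no line and has its vertices
in $\Z^d$. Let $\sigma_Q\subset\R^{d+1}$ be the closure of the cone over
$Q\times\{1\}$. A \emph{unimodular triangulation} of $Q$ is a finite
unimodular fan with support $\sigma_Q$ whose ray generators all have last
coordinate $0$ or $1$. It divides $Q$ into products of a unimodular simplex
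and an orthant, and for bounded $Q$ it is a unimodular triangulation in the
usual sense. It is \emph{regular} if its maximal cones are the domains of
linearity of a convex function on $\sigma_Q$. Our first result is a special
case of Theorem~\ref{thm:fan}.

\begin{theorem}\label{thm:mainintro}
A lattice polyhedron whose bounded faces have dimension at most one has a
regular unimodular triangulation. In particular, this holds for the
Minkowski sum of a lattice segment and any pointed rational cone.
\end{theorem}

The bound on the dimension is sharp (Example~\ref{ex:triangle}). The
triangulation can be refined to a locally finite one by unimodular
simplices, and it yields a squarefree Gr\"obner degeneration
(Corollary~\ref{coro:algebra}). In geometric terms we obtain the following.

\begin{corollary}\label{coro:semistable}
Let $X$ be a normal toric variety, and let $t\colon X\to\C$ be a
nonconstant character. Suppose that the divisor of $t$ is reduced and that
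no three of its components meet. Then there is a projective birational
toric morphism $Y\to X$ such that $Y$ is smooth and the divisor of $t$ on
$Y$ is reduced with simple normal crossings.
\end{corollary}

The second result concerns quotient singularities. Let
$G\subset\SL(n,\C)\times\GL(m,\C)$ be a finite group of diagonal matrices.
It preserves the form
\[
\Omega=dx_1\wedge\dots\wedge dx_n\wedge
\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_m}{z_m}
\]
on $\C^n\times\C^m$. By a \emph{crepant log resolution} of
$X_G=(\C^n\times\C^m)/G$ we mean a proper birational toric morphism
$Y\to X_G$, with $Y$ smooth, such that $\Omega$ vanishes along no divisor
of $Y$. When $m=0$ this is a crepant toric resolution, and for $n\le3$ one
always exists, because lattice polygons have unimodular triangulations. The
following classification is proved in Section~\ref{sec:quotients}.

\begin{theorem}\label{thm:secondintro}
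For a finite diagonal group $H\subset\SL(n,\C)$ the following are
equivalent.
\begin{enumerate}
\item For every $m$ and every finite diagonal group
$G\subset\SL(n,\C)\times\GL(m,\C)$ with image $H$ in $\SL(n,\C)$, the
quotient $X_G$ has a crepant log resolution.
\item Every element of $H$ has at most two diagonal entries different
from $1$.
\item After permuting the coordinates, either $H\subset\SL(2,\C)$, or $H$
is the Klein four-group generated by $\diag(-1,-1,1,1,\dots,1)$ and
$\diag(1,-1,-1,1,\dots,1)$.
\end{enumerate}
When these conditions hold, the resolutions may be chosen projective.
\end{theorem}

Like the arguments in \cite{KKMS} and \cite{HPPS}, our proof lowers an
index by star subdivisions at lattice points of a fundamental
parallelepiped. In general these points have height greater than one, which
is why dilation enters. The additional step here is to subdivide the
recession cones first, so that they become unimodular in the quotient of
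the lattice by a chosen edge. After that, points of height one suffice.

This method needs the unbounded directions, and it does not settle the
conjecture of Hibi--Olsen--Tsuchiya. It proves, for every $s$, the variant
in which the first coordinate in (\ref{eqn:LH}) is bounded instead of the
last (Corollary~\ref{coro:lecturehall}).

Section~\ref{sec:fans} fixes notation for star subdivisions and defines the
index that we control. Section~\ref{sec:key} contains the reduction step
and the resulting algorithm. Theorem~\ref{thm:mainintro} and its
consequences are proved in Section~\ref{sec:polyhedra}, and
Theorem~\ref{thm:secondintro} in Section~\ref{sec:quotients}.

\medskip

\noindent\textbf{Conventions.} Throughout, $N$ is a lattice. Fans are
finite and consist of pointed rational cones in $N_\R$. The
\emph{generators} of a cone or fan are the primitive vectors on its rays.
We write $N_\sigma$ for the set of points of $N$ in the linear span of
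$\sigma$, and call $\sigma$ \emph{unimodular} if its generators form a
basis of $N_\sigma$.

\section{Reduced fans and active generators}\label{sec:fans}

This section recalls the facts on star subdivisions that we use, and then
introduces a class of fans that is preserved by every step of the
construction.

\subsection{Star subdivisions}
Let $v\in N$ be a primitive vector in the support of a fan $\Delta$. The
\emph{star subdivision} of $\Delta$ at $v$ consists of the cones of
$\Delta$ that do not contain $v$, together with the cones
$\cone(\tau,v)$, where $\tau\in\Delta$ does not contain $v$ and some cone
of $\Delta$ contains both $\tau$ and $v$. A simplicial cone containing $v$
is thus divided into the cones obtained by substituting $v$ for one of the
generators that occur in $v$ with positive coefficient. The following facts
are in Cox--Little--Schenck~\cite[\S11.1]{CLS}.

\begin{proposition}\label{prop:standard}
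\begin{enumerate}
\item A star subdivision induces a projective birational toric morphism. A
fan obtained from a single cone by a sequence of star subdivisions is
regular.
\item Every fan can be made unimodular by finitely many star subdivisions.
\end{enumerate}
\end{proposition}

Fix a homomorphism $h\colon N\to\Z$, called the \emph{height}. A fan is
\emph{reduced} if each generator has height $1$ or $0$. We call generators
of height $1$ \emph{vertical}, and generators of height $0$
\emph{horizontal}. A cone is horizontal if all its generators are. A star
subdivision is \emph{admissible} if its center has height $0$ or $1$.
Admissible subdivisions of a reduced fan are reduced.

\subsection{Active generators}
Let $\sigma$ be a simplicial cone with generator $u$. Write $u^*_\sigma$
for the linear function on the span of $\sigma$ that is $1$ on $u$ and $0$
on the other generators. Then $u^*_\sigma(N_\sigma)$ is a finitely
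generated subgroup of $\Q$ containing $1$, so
\[
u^*_\sigma(N_\sigma)=\tfrac1q\,\Z
\]
for a unique positive integer $q=\ord(u,\sigma)$. If $\tau$ is a face of
$\sigma$ containing $u$, then $\ord(u,\tau)$ divides $\ord(u,\sigma)$.

\begin{definition}\label{defn:tame}
A vertical generator $u$ of $\sigma$ is \emph{active} in $\sigma$ if
$\ord(u,\sigma)>1$. A fan is \emph{tame} if it is reduced and simplicial,
and each of its cones has at most two active generators.
\end{definition}

No condition is placed on the horizontal generators. On the span of a cone
$\sigma$ of a tame fan we have $h=\sum_u u^*_\sigma$, where $u$ runs over
the vertical generators. Since $h$ is integral, $\sigma$ has either no
active generator or exactly two, and in the second case their orders are
equal. We call these two the \emph{active pair} of $\sigma$. The
\emph{index} of an active pair $e=\{a,b\}$ of the fan is the largest value
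of $\ord(a,\sigma)$ among the cones $\sigma$ whose active pair is $e$.

\begin{lemma}\label{lem:horizontal}
Let $\Delta'$ be the star subdivision of a tame fan $\Delta$ at a vector
$v$ of height $0$. Then $\Delta'$ is tame. Each of its active pairs is an
active pair of $\Delta$, and the index has not increased.
\end{lemma}

\begin{proof}
Consider a new cone $\sigma'=\cone(\tau,v)$, and let $\sigma\in\Delta$
contain $\tau$ and $v$. Since $h(v)=0$, the vector $v$ is a combination of
horizontal generators of $\sigma$. So every vertical generator $u$ of
$\sigma'$ satisfies $u^*_\sigma(v)=0$, and $u^*_{\sigma'}$ is the
restriction of $u^*_\sigma$. Hence $\ord(u,\sigma')$ divides
$\ord(u,\sigma)$, which gives all the assertions.
\end{proof}

\section{Resolving tame fans}\label{sec:key}

We show that an active pair can be removed at the cost of creating pairs of
smaller index. The first subsection prepares the horizontal cones around
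the pair, and the second removes it.

\subsection{Preparing the horizontal cones}
Let $\Delta$ be tame, and let $a,b$ be vertical generators that span a
unimodular cone of $\Delta$. Then $\overline N=N/(\Z a+\Z b)$ is a lattice.
Let $\mathcal H$ be the set of horizontal cones $\rho\in\Delta$ with
$\cone(\rho,a,b)\in\Delta$. Their images $\overline\rho$ form a simplicial
fan $\overline{\mathcal H}$ in $\overline N_\R$, a subfan of the quotient
fan of $\cone(a,b)$. Each projection $\rho\to\overline\rho$ is a bijection.

\begin{lemma}\label{lem:prepare}
After finitely many star subdivisions of $\Delta$ at vectors of height $0$,
the fan $\overline{\mathcal H}$ is unimodular with respect to
$\overline N$.
\end{lemma}

\begin{proof}
Let $y$ be a primitive vector in the relative interior of a cone
$\overline\rho_0\in\overline{\mathcal H}$. Let $v\in N$ be the primitive
vector of $\rho_0$ that projects to a positive multiple of $y$. For
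$\rho\in\mathcal H$, each of the conditions $v\in\cone(\rho,a,b)$,
$v\in\rho$ and $y\in\overline\rho$ says that $\rho_0$ is a face of $\rho$.
Moreover, $\cone(\rho,a,b)$ and $v$ lie in a common cone of $\Delta$ if and
only if $\rho$ and $\rho_0$ lie in a common cone of $\mathcal H$. Therefore
subdividing $\Delta$ at $v$ replaces $\overline{\mathcal H}$ by its star
subdivision at $y$. Now apply Proposition~\ref{prop:standard}(2) to
$\overline{\mathcal H}$.
\end{proof}

\subsection{The reduction step}

\begin{proposition}\label{prop:key}
Let $e=\{a,b\}$ be an active pair of index $q_e$ in a tame fan $\Delta$.
Finitely many admissible star subdivisions lead to a tame fan in which $e$
is not an active pair, and in which each active pair either has index less
than $q_e$, or is an active pair of $\Delta$ whose index has not increased.
\end{proposition}

\begin{proof}
Suppose first that $\cone(a,b)$ is not unimodular. Since $a$ and $b$ have
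height one, the segment between them contains a lattice point
$p=\alpha a+\beta b$ with $\alpha,\beta>0$ and $\alpha+\beta=1$. Subdivide
at $p$. A cone $\sigma$ is affected only if it contains $a$ and $b$, and
then its active pair is $e$, because $\alpha,\beta\notin\Z$. Put
$q=\ord(b,\sigma)\le q_e$, so that $q\beta$ is an integer. In the cone
$\sigma'$ obtained by substituting $p$ for $b$, the coordinate functions of
the generators other than $a$ and $p$ are unchanged, while
$p^*_{\sigma'}=b^*_\sigma/\beta$. So only $a$ and $p$ can be active in
$\sigma'$, and $\ord(p,\sigma')=q\beta<q$. The cone obtained by substituting
$p$ for $a$ is treated in the same way. Since $a$ and $b$ no longer lie in
a common cone, this case is complete.

Suppose now that $\cone(a,b)$ is unimodular. By Lemmas~\ref{lem:horizontal}
and~\ref{lem:prepare}, we may assume that $\overline{\mathcal H}$ is
unimodular. For each generator $r$ of $\mathcal H$, write its image in
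$\overline N$ as $k_r$ times a primitive vector, with $k_r\ge1$. This
primitive vector has a unique lift to $N$ of the form
\begin{equation}\label{eqn:w}
w_r=\frac{r}{k_r}+\alpha_r a+\beta_r b,\qquad 0\le\alpha_r,\beta_r<1.
\end{equation}
If $k_r=1$, then $w_r=r$. If $k_r>1$, then $\alpha_r$ and $\beta_r$ are not
both zero, since $r$ is primitive in $N$. As
$\alpha_r+\beta_r=h(w_r)$ is an integer, both are positive and their sum is
$1$. So in this case $w_r$ has height one and lies in the relative interior
of $\cone(a,b,r)$. Order the generators $r$ with $k_r>1$ in any way, and
subdivide at the corresponding $w_r$ in this order.

A cone of $\Delta$ whose active pair is not $e$ contains none of the
centers, since $a$ and $b$ are active in every cone that contains one. Such
a cone is unchanged. It remains to examine a cone $\sigma\in\Delta$ with
active pair $e$. Write
\[
\sigma=\cone(a,b,r_1,\dots,r_l,S,U),\qquad l\ge0.
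\]
Here $r_1,\dots,r_l$ are the horizontal generators with $k_r>1$, in the
chosen order, $S$ is the set of the remaining horizontal generators, and
$U$ is the set of the remaining vertical generators. Put $w_i=w_{r_i}$ and
$\beta_i=\beta_{r_i}$. We claim that
\begin{equation}\label{eqn:basis}
\{a,b,w_1,\dots,w_l\}\cup S\cup U\quad\text{is a basis of }N_\sigma.
\end{equation}
Indeed, the elements of $U$ are not active. So after subtracting an integer
combination of $U$, any point of $N_\sigma$ lies in the span of $a$, $b$,
the $r_i$ and $S$. Its image in $\overline N$ is then an integer
combination of the images of the $w_i$ and of $S$, because
$\overline{\mathcal H}$ is unimodular. The kernel of $N\to\overline N$ is
$\Z a+\Z b$, which proves the claim.

Just before the subdivision at $w_i$, the only maximal piece of $\sigma$
that contains both $a$ and $b$ is
$\cone(a,b,w_1,\dots,w_{i-1},r_i,\dots,r_l,S,U)$. The subdivision
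substitutes $w_i$ for $r_i$, for $b$ or for $a$. Hence the maximal pieces
of $\sigma$ at the end are
\begin{align*}
\sigma_0&=\cone(a,b,w_1,\dots,w_l,S,U),\\
\sigma_i^a&=\cone(a,w_1,\dots,w_i,r_i,\dots,r_l,S,U)&&(1\le i\le l),\\
\sigma_i^b&=\cone(b,w_1,\dots,w_i,r_i,\dots,r_l,S,U)&&(1\le i\le l).
\end{align*}
The cone $\sigma_0$ is unimodular by (\ref{eqn:basis}), and it is the only
one of these that contains both $a$ and $b$. So $e$ is no longer an active
pair.

Consider $\sigma_i^a$. For an element $x$ of the basis (\ref{eqn:basis}),
let $\omega_x$ be the corresponding element of the dual basis. By
(\ref{eqn:w}), each $r_j$ lies in the span of $a$, $b$ and $w_j$. It follows
that for $x\in U\cup\{w_1,\dots,w_{i-1}\}$ the function $\omega_x$ vanishes
on all generators of $\sigma_i^a$ other than $x$. Since $\omega_x$ is
integral, these $x$ are not active. Thus only $a$ and $w_i$ can be active
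in $\sigma_i^a$.

To bound their order, note that the coordinate function of $w_i$ in
$\sigma_i^a$ is
\[
\varphi=\frac1{\beta_i}\Bigl(b^*_\sigma-\sum_{j<i}\beta_j\,\omega_{w_j}\Bigr),
\]
as one checks on the generators, using $b^*_\sigma(w_j)=\beta_j$. Its
nonzero values on the basis (\ref{eqn:basis}) are $\varphi(b)=1/\beta_i$
and $\varphi(w_j)=\beta_j/\beta_i$ for $j\ge i$. Put
$q=\ord(b,\sigma)\le q_e$. Every $q\beta_j$ is an integer, so $\varphi$
takes values in $\frac1{q\beta_i}\Z$ on $N_\sigma$. Therefore
\[
\ord(w_i,\sigma_i^a)\le q\beta_i<q\le q_e.
\]
The same argument applies to $\sigma_i^b$ with $a$ and $b$ exchanged.
Finally, orders can only decrease on passing to faces, so the statement
holds for all cones of the new fan.
\end{proof}

\begin{algorithm}\label{alg:resolve}
To make a tame fan unimodular by admissible star subdivisions.

\medskip
\noindent\textbf{Input:} A tame fan $\Delta$.
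\begin{enumerate}
\item While there is an active pair, choose one of largest index and apply
Proposition~\ref{prop:key} to it.
\item Choose star subdivisions that make the subfan of horizontal cones
unimodular, and apply them to the whole fan.
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of correctness]
Let $q$ be the largest index, and let $c$ be the number of active pairs of
index $q$. Each pass through Step~(1) that leaves an active pair decreases
$(q,c)$ lexicographically. So Step~(1) ends with a tame fan that has no
active generators. Step~(2) is possible by
Proposition~\ref{prop:standard}(2), and it creates no active generators by
Lemma~\ref{lem:horizontal}. Write a cone of the final fan as
$\sigma=\cone(\rho,U)$, with $\rho$ horizontal and $U$ a set of vertical
generators. The functions $u^*_\sigma$ for $u\in U$ are integral, so
$N_\sigma=N_\rho\oplus\Z U$. Since $\rho$ is unimodular, so is $\sigma$.
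\end{proof}

\begin{example}\label{ex:small}
Let $Q=\{(x,y,z):0\le x\le2,\ y\ge x/2,\ z\ge x/2\}$. The cone $\sigma_Q$
has vertical generators $a=(0,0,0,1)$ and $b=(2,1,1,1)$, which form an
active pair of index two. Its horizontal generators are $e_2$ and $e_3$.
The cone they span is unimodular in $N=\Z^4$ but not in $\overline N$, so
we subdivide it at $r=e_2+e_3$. Then $k_r=2$ and
$w_r=\frac12(r+a+b)=(1,1,1,1)$. Subdividing at $w_r$ gives the six
unimodular cones
\[
\cone(a,b,w_r,e_i),\quad\cone(a,w_r,r,e_i),\quad\cone(b,w_r,r,e_i)
\qquad(i=2,3).
\]
\end{example}

\section{Triangulations of lattice polyhedra}\label{sec:polyhedra}

In this section we remove the assumption that the fan is simplicial, deduce
Theorem~\ref{thm:mainintro}, and draw some consequences.

\subsection{The main theorem}

\begin{theorem}\label{thm:fan}
Let $\Delta$ be a reduced fan in which every cone without horizontal
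generators has dimension at most two. Then $\Delta$ can be made unimodular
by finitely many admissible star subdivisions.
\end{theorem}

\begin{proof}
Let $v_1,\dots,v_p$ be the horizontal generators, and subdivide at each of
them in turn. We claim that after $k$ steps every cone has the form
$\cone(\tau,S)$, where $\tau\in\Delta$ contains none of $v_1,\dots,v_k$,
and $S\subseteq\{v_1,\dots,v_k\}$ is linearly independent modulo the span
of $\tau$. This is clear for $k=0$. At the next step, a cone that does not
contain $v_{k+1}$ keeps this form. Every other cone of the new fan is
$\cone(\sigma',v_{k+1})$, where $\sigma'$ is a face of a cone $\sigma$ and
$v_{k+1}\in\sigma\setminus\sigma'$. The span of $\sigma'$ meets $\sigma$ in
$\sigma'$, so it does not contain $v_{k+1}$. This proves the claim.

For $k=p$ the cone $\tau$ has no horizontal generators. So it has dimension
at most two, and it is simplicial. The resulting fan is therefore
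simplicial, with at most two vertical generators in each cone. It is tame,
and Algorithm~\ref{alg:resolve} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mainintro}]
Let $h$ be the last coordinate of $\Z^{d+1}$. The generators of $\sigma_Q$
come from the vertices of $Q$, at height $1$, and from the rays of its
recession cone, at height $0$. The nonzero faces of $\sigma_Q$ without
horizontal generators are the cones over the bounded faces of $Q$. So
Theorem~\ref{thm:fan} applies to the fan of faces of $\sigma_Q$, and the
result is regular by Proposition~\ref{prop:standard}(1). If $Q$ is the sum
of a lattice segment and a pointed rational cone, then its vertices are
among the two endpoints of the segment, so the hypothesis holds.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:semistable}]
Let $h\colon N\to\Z$ correspond to the character $t$. The order of $t$
along the toric divisor with generator $v$ is $h(v)$. The hypotheses thus
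say that the fan of $X$ is reduced and that each cone has at most two
vertical generators. Let $Y$ be the toric variety of the fan given by
Theorem~\ref{thm:fan}. It is smooth, and projective over $X$. On $Y$ the
divisor of $t$ is a reduced sum of toric divisors, so it has simple normal
crossings.
\end{proof}

\begin{example}\label{ex:triangle}
Let $Q=\conv(0,e_1,e_2)+\R_{\ge0}(1,1,3)\subset\R^3$. Its only maximal
bounded face is a unimodular triangle. The slice of $Q$ at $x_3=1$ is given
by $x_1,x_2\ge\frac13$ and $x_1+x_2\le\frac53$, so it has no lattice point.
The recession cone has no lattice point with $x_3=1$ either. Hence every
lattice point of $\sigma_Q$ of height at most one has $x_3=0$ or
$x_3\ge2$. The point $(1,1,1,2)\in\sigma_Q$ is not a sum of such points, so
$Q$ has no unimodular triangulation. The same cone shows that triple points
cannot be allowed in Corollary~\ref{coro:semistable}.
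\end{example}

\subsection{Consequences}

\begin{corollary}\label{coro:algebra}
Let $Q\subset\R^d$ be a lattice polyhedron whose bounded faces have
dimension at most one.
\begin{enumerate}
\item $Q$ has a locally finite face-to-face triangulation by unimodular
lattice simplices.
\item For $k\ge1$, each lattice point of $kQ$ is a sum of $k$ lattice
points of $Q$, at most $d+1$ of which are distinct.
\item The semigroup $\sigma_Q\cap\Z^{d+1}$ is generated by a finite set $A$
of elements of height at most one whose toric ideal $I_A$ has a squarefree
monomial initial ideal.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\Delta$ be the fan from Theorem~\ref{thm:mainintro}.

For (1), order all its vertical generators. Consider a cone with vertical
generators $u_0<\dots<u_p$ and horizontal generators $r_1,\dots,r_l$. On
its slice at height one, the functions $t_i=u_i^*+\dots+u_p^*$ for
$1\le i\le p$ and $y_j=r_j^*$ are lattice coordinates. In these coordinates
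the slice is given by $1\ge t_1\ge\dots\ge t_p\ge0$ and $y_j\ge0$. Cut it
by all hyperplanes on which a coordinate, or a difference of two
coordinates, is an integer. This is the standard alcove triangulation, and
it is unimodular. On a face of the slice some coordinates become constant
or equal to one another, and the arrangement restricts to the one defined
for that face. So these triangulations fit together.

For (2), let $x\in kQ\cap\Z^d$. Write $(x,k)$ as a nonnegative integer
combination of the at most $d+1$ generators of a cone of $\Delta$. Exactly
$k$ summands are vertical, counted with multiplicity. If there are
horizontal summands, then at most $d$ distinct vertical generators occur,
and we add all the horizontal summands to one copy of one of them.

For (3), let $A$ be the set of generators of $\Delta$. Let $\psi$ be a
convex function whose domains of linearity are the maximal cones, and give
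the variable indexed by $a\in A$ the weight $\psi(a)$. A monomial of degree
$u\in\sigma_Q\cap\Z^{d+1}$ has weight at least $\psi(u)$, with equality
exactly when its support spans a cone of $\Delta$. Since $\Delta$ is
unimodular, there is exactly one such monomial in each degree $u$. So
$\inn_\psi(I_A)$ is the Stanley--Reisner ideal of $\Delta$. This is the
correspondence of Sturmfels~\cite[Chapter~8]{GBCP}.
\end{proof}

\begin{remark}
Let $I$ be a monomial ideal in $d$ variables of analytic spread at most
two, and let $Q$ be its Newton polyhedron. By \cite{BA}, the analytic
spread is one more than the largest dimension of a bounded face of $Q$. So
Corollary~\ref{coro:algebra}(2) writes each monomial of the integral
closure $\overline{I^k}$ as a product of $k$ monomials of $\overline I$
with at most $d+1$ distinct factors. Without the bound on the number of
distinct factors, this is the result of Singla~\cite{Singla} quoted in the
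introduction.
\end{remark}

\begin{corollary}\label{coro:lecturehall}
For all positive integers $s_1,\dots,s_n$, the polyhedron
\[
\{x\in\R^n:0\le x_1/s_1\le\dots\le x_n/s_n,\ \ x_1\le s_1\}
\]
has a regular unimodular triangulation.
\end{corollary}

\begin{proof}
Subtracting $(x_1/s_1)s$ from $x$ shows that the polyhedron is the sum of
the segment $[0,s]$ and the pointed rational cone
$\{0=x_1\le x_2/s_2\le\dots\le x_n/s_n\}$.
\end{proof}

\section{Crepant log resolutions of abelian quotients}\label{sec:quotients}

Let $G\subset\SL(n,\C)\times\GL(m,\C)$ be finite and diagonal, with image
$H$ in $\SL(n,\C)$. For $g\in G$, let $u_g\in[0,1)^{n+m}$ be the vector such
that the diagonal entries of $g$ are the numbers $\exp(2\pi i(u_g)_j)$.
Then $X_G$ is the toric variety of the orthant $\sigma=\R^{n+m}_{\ge0}$ in
the lattice $N=\bigcup_{g\in G}(u_g+\Z^{n+m})$. The sum $h$ of the first
$n$ coordinates is integral on $N$, and $\Omega$ has order $h(v)-1$ along
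the toric divisor with generator $v$. So a crepant log resolution is the
same as a reduced unimodular fan with support $\sigma$. The vertical
generators of $\sigma$ are $e_1,\dots,e_n$, and $e_i$ is active exactly
when $H$ acts nontrivially on the $i$th coordinate.

\subsection{The Klein four-group}
For this group $\sigma$ has three active generators, so a preliminary step
is needed.

\begin{lemma}\label{lem:klein}
If $H$ is the Klein four-group of Theorem~\ref{thm:secondintro}(3), then
admissible star subdivisions turn $\sigma$ into a tame fan.
\end{lemma}

\begin{proof}
On $N$ the first three coordinates take values in $\frac12\Z$, and the next
$n-3$ are integral. Suppose that $N$ contains the midpoint of two of
$e_1,e_2,e_3$, say $p=\frac12(e_1+e_2)$. Subdivide at $p$. In the two new
maximal cones, the coordinate function of $p$ is twice the first or twice
the second coordinate, so $p$ is not active. The coordinate functions of
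$e_4,\dots,e_n$ are unchanged. Each of the two cones omits $e_1$ or $e_2$,
so the fan is tame.

Otherwise $N\cap(\R^n\times0)=\Z^n$. Let $\overline N=N/\Z^n$, which is the
projection of $N$ to $\R^m$. By Proposition~\ref{prop:standard}(2), star
subdivisions at horizontal vectors make the fan on $0\times\R^m_{\ge0}$
unimodular with respect to $\overline N$. For a horizontal generator $r$,
lift the primitive vector of $\overline N$ on its ray to the vector
$w_r\in N$ whose first $n$ coordinates lie in $[0,1)$. If these coordinates
vanish, then $w_r=r$. If not, then $w_r=r/k+\frac12(e_i+e_j)$ for some
$i<j\le3$ and some integer $k\ge1$. Here $k\ne1$ because $N$ contains no
midpoint, and $k$ divides $2$ because $2r/k\in N$. Thus
\begin{equation}\label{eqn:half}
w_r=\tfrac12(r+e_i+e_j).
\end{equation}
For each maximal cone, $e_1,\dots,e_n$ and the vectors $w_r$ attached to
its horizontal generators form a basis of $N$. It follows that all the
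coordinate functions of that cone take values in $\frac12\Z$.

Now subdivide in turn at the vectors $w_r$ of the form (\ref{eqn:half}).
When its turn comes, $\cone(r,e_i,e_j)$ is still a cone of the fan, since
it contains none of the earlier centers. Substituting $w_r$ for
$x\in\{r,e_i,e_j\}$ in a maximal cone has the following effect. The
coordinate function of $w_r$ is $2x^*$. For the other two elements $y$ of
this set, $y^*$ becomes $y^*-x^*$. All other coordinate functions are
unchanged. By induction, all coordinate functions continue to take values
in $\frac12\Z$, and those of $e_4,\dots,e_n$ and of the new generators
$w_r$ are integral. So only $e_1,e_2,e_3$ can be active at the end. A
maximal cone that contains all three of them arises by substituting $w_r$
for $r$ at every step, so its generators form a basis of $N$. Hence the fan
is tame.
\end{proof}

\subsection{The classification}

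\begin{proof}[Proof of Theorem~\ref{thm:secondintro}]
Assume (3). If $H\subset\SL(2,\C)$, then the fan of faces of $\sigma$ is
tame. If $H$ is the Klein four-group, then Lemma~\ref{lem:klein} makes it
tame. In either case Algorithm~\ref{alg:resolve} gives a crepant log
resolution, which is projective by Proposition~\ref{prop:standard}(1). This
proves (1) and the final assertion.

Assume (2). An element of $H$ other than the identity has exactly two
entries different from $1$, since its determinant is $1$. Call the set of
their positions its support. If all supports are equal, then
$H\subset\SL(2,\C)$ after permuting the coordinates. Two supports cannot be
disjoint, by (2) applied to the product of the two elements. So two
elements with different supports have, after a permutation, the form
\[
g=\diag(\zeta,\zeta^{-1},1,1,\dots,1),\qquad
g'=\diag(1,\eta,\eta^{-1},1,\dots,1),
\]
with $\zeta,\eta\ne1$. Condition (2) for $gg'$ and for $g^{-1}g'$ gives
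$\eta=\zeta=\zeta^{-1}$, so $\zeta=\eta=-1$. Thus $H$ contains the Klein
four-group. The support of any element of $H\setminus\{1\}$ meets each of
$\{1,2\}$, $\{1,3\}$ and $\{2,3\}$, so it is one of these sets. Comparing
with an element of different support shows, as above, that its nontrivial
entries are $-1$. This proves (3).

Finally, assume that (2) fails, and choose $g\in H$ with at least three
entries different from $1$. Let $G\cong H$ act on $\C^m$ by the regular
representation. The last $m$ coordinates are then indexed by the characters
of $H$. We have $h(u_g)+h(u_{g^{-1}})\ge3$, so after replacing $g$ by
$g^{-1}$ we may assume that $h(u_g)\ge2$.

Suppose that $X_G$ has a crepant log resolution. Then $u_g$ is a sum of
points of $\sigma\cap N$ of height at most one, so $u_g=u'+u''$ with
$u',u''\in\sigma\cap N$ both nonzero. All coordinates of $u'$ and $u''$ lie
in $[0,1)$, so $u'=u_{g'}$ and $u''=u_{g''}$ with $g',g''\ne1$. The
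character group is not the union of two proper subgroups, so some character
$\chi$ is nontrivial on both $g'$ and $g''$. Then
\[
u'_\chi+u'_{\chi^{-1}}=u''_\chi+u''_{\chi^{-1}}=1,
\]
and this holds also when $\chi=\chi^{-1}$. Adding gives
$(u_g)_\chi+(u_g)_{\chi^{-1}}=2$. This is impossible, since the coordinates
of $u_g$ are less than $1$. So (1) fails.
\end{proof}

\begin{remark}
Lemma~\ref{lem:prepare} may use horizontal vectors of any length, since
these have no effect on heights. A bounded polytope has no such vectors.
This is the step that we cannot carry out for the simplices
(\ref{eqn:LH}). We also do not know whether the triangulation in
Theorem~\ref{thm:mainintro} can always be chosen flag, which would make the
initial ideal in Corollary~\ref{coro:algebra}(3) quadratic.
\end{remark}

\end{document}
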